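# Burden of tame valued fields, and an inp-minimal henselian field with defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinclair proved that $\mathrm{bdn}(K)=\mathrm{bdn}(k)+\mathrm{bdn}(\Gamma)$ for henselian fields that eliminate field quantifiers in the Denef–Pas language. We prove this formula, and its analogue without angular components, for all tame fields, where such elimination can fail. Hence a tame field is NTP₂ exactly when its residue field is, and $\mathbb F_q((T^{\mathbb Q}))$ is inp-minimal. This proves one direction of a conjecture of Anscombe and Boissonneau. The method also applies to some fields with defect, and it refutes the other direction.

## 1. Introduction

Let $K$ be a nontrivially valued field with residue field $k$, value group $\Gamma$ and leading term map
$$\mathrm{rv}:K\to \mathrm{RV}=K^\times/(1+\mathfrak m)\cup\{0\}.$$
The sort RV carries multiplication, comparison of values and the addition of $k\subseteq\mathrm{RV}$. It may also carry extra structure.

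An *inp-pattern of depth $\kappa$* is an array $(\varphi_\alpha(x,b_{\alpha,i}))_{\alpha<\kappa,\,i<\omega}$ such that each row is $m_\alpha$-inconsistent for some finite $m_\alpha$, and every choice of one formula from each row is consistent. The *burden* $\mathrm{bdn}$ of a structure is the supremum of the depths of inp-patterns in one variable. A structure is NTP₂ if and only if its burden is not $\infty$ [Che]. It is *inp-minimal* if its burden is $1$.

### Known results

Chernikov [Che] proved that NTP₂ transfers from $k$ to a henselian $K$ in residue characteristic $0$. Sinclair [Sin] proved $\mathrm{bdn}(K)=\mathrm{bdn}(k)+\mathrm{bdn}(\Gamma)$ in the Denef–Pas language, assuming elimination of field quantifiers.

Extending work of Chernikov and Simon [CS], Touchard [Tou] proved $\mathrm{bdn}(K)=\mathrm{bdn}(\mathrm{RV})$ for henselian fields of residue characteristic $0$ and for algebraically maximal Kaplansky fields. He also treated unramified mixed characteristic with perfect residue field. For RV without extra structure, his theorem on pure exact sequences [Tou, §2] gives
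$$\mathrm{bdn}(\mathrm{RV})=\max_{n\ge0}\big(\mathrm{bdn}(k^\times/k^{\times n})+\mathrm{bdn}(n\Gamma)\big).\tag{1}$$
NTP₂ transfer is also known for separably algebraically maximal Kaplansky fields; see [Boi] and [AB, §5].

A henselian field of residue characteristic $p>0$ is *tame* if it is defectless, $k$ is perfect and $\Gamma$ is $p$-divisible. Equivalently, it is perfect and its absolute ramification group is trivial. Tame fields form an elementary class which strictly contains the algebraically maximal Kaplansky fields [Kuh].

Sinclair's hypothesis can fail for tame fields. In $\mathbb F_q((T^{\mathbb Q}))$, take $a=T^{-p}-T^{-1}$ and $c\in\mathbb F_q$ of nonzero absolute trace. Then $a$ and $a+c$ satisfy the same formulas without field quantifiers, but only $a$ has the form $y^p-y$.

Anscombe and Boissonneau [AB] obtained a weaker elimination theorem for tame fields with finite residue field. They conjecture that a henselian valued field of positive characteristic is NTP₂ if and only if it is tame and its residue field is NTP₂ [AB, Conjecture 5.4]. They single out $\mathbb F_q((T^{\mathbb Q}))$ as the simplest case.

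### New results

**Theorem A.** *Let $K$ be a tame field of residue characteristic $p>0$, in equal or mixed characteristic.*

1. *With arbitrary extra structure on RV, $\mathrm{bdn}(K)=\mathrm{bdn}(\mathrm{RV})$.*
2. *In the Denef–Pas language, with arbitrary extra structure on $k$ and on $\Gamma$ separately,*
$$\mathrm{bdn}(K)=\mathrm{bdn}(k)+\mathrm{bdn}(\Gamma).$$
3. *As a pure valued field, $K$ has the burden given by (1), and it is NTP₂ if and only if $k$ is.*

*In particular, $\mathbb F_q((T^{\mathbb Q}))$ is inp-minimal.*

The proof works in a larger class. Call $K$ *trace-tame* if it is perfect and henselian, has residue characteristic $p>0$ and $p$-divisible value group, and satisfies:

> **(T)** For every finite Galois extension $L/K$ and every $\varepsilon\in\Gamma_{>0}$, there is $\lambda\in L$ with $\mathrm{Tr}_{L/K}\lambda=1$ and $v(\lambda)>-\varepsilon$.

This class is elementary. It contains the following fields.

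- *Tame fields.* The inertia field of $L/K$ contains an integral element of unit trace, and the inertia group has order prime to $p$. So we can even take $v(\lambda)\ge0$.
- *Perfect henselian fields of rank one and characteristic $p$.* Take any $\lambda$ of trace $1$ and replace it by $\lambda^{1/p^n}$ for large $n$.

A field is *bounded* if it has finitely many extensions of each degree. Call $K$ *$p$-bounded* if every finite extension of every elementary extension of $K$ has only finitely many Galois extensions of degree $p$. Bounded fields are $p$-bounded. Write $\mathrm{bdn}_K(\mathrm{RV})$ for the burden of the sort RV computed with all formulas and parameters of $K$.

**Theorem B.** *Let $K$ be trace-tame, with arbitrary extra structure on RV.*

1. *If $K$ is $p$-bounded, then $\mathrm{bdn}(K)=\mathrm{bdn}_K(\mathrm{RV})$.*
2. *If $K$ is not $p$-bounded, then $K$ has TP₂.*
3. *If $K$ is tame or bounded, then $\mathrm{bdn}_K(\mathrm{RV})=\mathrm{bdn}(\mathrm{RV})$.*

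**Theorem C.** *For every prime $p$ there is a perfect henselian valued field of characteristic $p$ which is inp-minimal and has an immediate Artin–Schreier extension of degree $p$.*

Thus the "if" direction of the conjecture is true. The "only if" direction is false, even with "tame" weakened to "separably tame". We do not treat imperfect fields.

### Method

We show that every twist of the Galois action by wild inertia is realized in $K$ (§3). This yields a description of types (§4). A sunflower argument realizes many twists at one point, which shows that wild inertia contributes nothing to inp-patterns (§5).

The twisting is modelled on the field-crossing argument for PAC fields [FJ]. Averaging with almost integral elements of trace one goes back to Tate [Tat]. The use of the ends of an indiscernible sequence as centres comes from [Che, CS, Sin].

## 2. Preliminaries

We write $\bar F$ for an algebraic closure, $F^h$ for the henselization, and $vF$ and $Fv$ for the value group and residue field. We use two theorems of Kuhlmann [Kuh, Theorems 1.8 and 1.10], in the following special case.

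**Fact 2.1.** *Let $F$ be a valued function field in one variable over an algebraically closed field $C$.*

- (a) *If $F/C$ is not immediate, then $F$ and $F^h$ are defectless.*
- (b) *If $F/C$ is immediate, then $F\subseteq C(y)^h$ for some $y\in F$.*

The ramification group of a Galois extension consists of the automorphisms that preserve all leading terms. In residue characteristic $p$ it is a pro-$p$ group. An *RV-isomorphism* means an isomorphism for the basic structure on RV.

**Fact 2.2.**

- (a) *Every RV-isomorphism $\mathrm{RV}(F)\to\mathrm{RV}(F')$ extends to an RV-isomorphism $\tau:\mathrm{RV}(\bar F)\to\mathrm{RV}(\bar F')$.*
- (b) *If such a $\tau$ extends the map induced by a valued field isomorphism $f:F\to F'$, then some extension $\bar F\to\bar F'$ of $f$ induces $\tau$.*
- (c) *An rv-preserving isomorphism between subfields of an algebraically closed valued field extends to an rv-preserving isomorphism of their algebraic closures.*

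Here "rv-preserving" means $\mathrm{rv}(fu)=\mathrm{rv}(u)$ for all $u$.

*Proof.* (a) First extend to the algebraic closure of the residue field. Then extend as a group homomorphism, using that $\mathrm{RV}(\bar F')^\times$ is divisible. The result is bijective on residue fields and on value groups.

(b) Extend $f$ to any valued isomorphism. Correct it on the residue field by an element of the decomposition group. The remaining error is a character $v\bar F/vF\to(\bar Fv)^\times$, and every such character comes from the inertia group.

(c) The nonzero elements of $\mathrm{RV}(\bar F)$ are those with a positive power in $\mathrm{RV}(F)^\times\cdot\overline{Fv}^{\,\times}$. So $\mathrm{RV}(\bar F)$ depends only on $\mathrm{RV}(F)$, and (b) applies with $\tau=\mathrm{id}$. ∎

### Conventions

Until the end of §5, $K$ is a trace-tame monster model. We take it to be special, so that both $K$ and the structure $\mathrm{RV}(K)$ are saturated and strongly homogeneous over small sets. Put $G=\mathrm{Gal}(\bar K/K)$ and $\bar\Gamma=v\bar K$.

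Fix a $|K|^+$-saturated $K^*\succ K$ and let $\Omega=\overline{K^*}$. Since $K^*/K$ is regular, $G=\mathrm{Gal}(\bar KK^*/K^*)$. An action of $G$ on a field is *continuous* if every element has open stabilizer.

By saturation and $p$-divisibility, for any small subset of $\bar\Gamma_{>0}$ there is $\varepsilon\in\Gamma_{>0}$ all of whose multiples lie below that subset.

For a subfield $C\subseteq\bar K$ and $a\notin C$, put
$$S(a/C)=\{v(a-c):c\in C\}.$$

**Lemma 2.3.** *Let $A\subseteq K$ be a subfield, $C=\bar A$, and $a\in K\setminus C$.*

- (a) *$S(a/C)\cap\Gamma$ is cofinal in $S(a/C)$.*
- (b) *If $z\in\Omega$ and $v(z-a)>S(a/C)$, then $a\mapsto z$ extends to an rv-preserving $C$-isomorphism $\overline{C(a)}\to\overline{C(z)}$.*
- (c) *Every $G$-stable open ball in $\bar K$ meets $K$.*

*Proof.* (a) Let $c\in C$, and let $L/K$ be a finite Galois extension containing $c$. In the inertia group of $L/K$, choose a complement $Z$ to the ramification group. Its order is prime to $p$, so $c'=|Z|^{-1}\sum_{\sigma\in Z}\sigma c\in C$ satisfies $v(a-c')\ge v(a-c)$. The field $L^Z$ contains $a-c'$ and has $p$-power degree over the inertia field. As $\Gamma$ is $p$-divisible, $vL^Z=\Gamma$.

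(b) We have $\mathrm{rv}(z-c)=\mathrm{rv}(a-c)$ for all $c\in C$. Factor polynomials over $C$ and apply Fact 2.2(c).

(c) Take $z$ in the ball and a finite Galois extension $L/K$ containing $z$. If $\mathrm{Tr}\,\lambda=1$, then
$$\mathrm{Tr}(\lambda z)-z=\sum_\sigma\sigma(\lambda)(\sigma z-z).$$
By (T) with $\varepsilon$ small enough, $\mathrm{Tr}(\lambda z)$ lies in the ball. ∎

## 3. Twisted covers

Let $A\subseteq K$ be a small perfect subfield, $C=\bar A$, and $a\in K\setminus C$.

- A *cover* of $(A,a)$ is a field $F\subseteq\bar K$ which is a finite extension of $C(a)$ and is Galois over $A(a)$. We write $Q(F)$ for the ramification group of $F/C(a)$.
- A *twist* of $F$ is a continuous action $*$ of $G$ by field automorphisms such that $\sigma*u=\sigma u$ for $u\in C(a)$, and $\mathrm{rv}(\sigma*u)=\mathrm{rv}(\sigma u)$ for all $u\in F$. The natural action is a twist.
- A *solution* of $(F,*)$ is an rv-preserving $C$-embedding $\iota:F\to\bar K$ such that $\iota(\sigma*u)=\sigma\iota(u)$ for all $\sigma$ and $u$. This forces $\iota(a)\in K$.

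**Remark 3.1 (compactness).** For $u\in F$, choose a finite Galois extension $L_u/K$ whose absolute Galois group fixes $u$ under $*$. A solution sends $u$ into $L_u$, so $\iota(u)$ is given by its coordinates in a $K$-basis of $L_u$. Finite extensions are definable in $K$, together with their valuations and Galois actions. Hence being a solution is a small partial type in these coordinates.

In particular, a solution with values in $\bar KK^*$ yields one with values in $\bar K$. The same reasoning applies to a directed union of covers, or to several covers at once, and we may add formulas in $\iota(a)$ to the type.

### Generic elements

Let $U\subseteq\Gamma$ be a small nonempty set without a maximum. Call $t\in K^*$ *generic for $U$* if $v(t)>U$ and $v(t)<\delta$ for every $\delta\in\bar\Gamma$ with $\delta>U$. Such a $t$ exists by saturation of $K^*$.

Choose $\varepsilon\in\Gamma_{>0}$ smaller than all positive differences of elements of $U$. Then $|v(t)-\delta|>\varepsilon$ for all $\delta\in\bar\Gamma$. Consequently,
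$$\text{every positive element of }\bar\Gamma\oplus\mathbb Q\,v(t)\text{ exceeds a positive element of }\Gamma.\tag{2}$$

For generic $t$, put
$$N=K(t)^h\subseteq K^*,\qquad \tilde N=\bar KN=\bar K(t)^h.$$
Then $\mathrm{Gal}(\tilde N/N)=G$. The field $\tilde N$ is defectless by Fact 2.1(a). Its residue field is algebraically closed and its value group is $\bar\Gamma\oplus\mathbb Z\,v(t)$.

**Lemma 3.2.** *Let $H\subseteq\Omega$ be an extension of $\tilde N$ of finite $p$-power degree $n$, with a continuous $G$-action extending the action on $\tilde N$. Then there is a $G$-equivariant, value-preserving $\bar K$-embedding $\rho:H\to\bar KK^*$.*

*Proof.* The action fixes the henselian field $N$, so it preserves values. The extension $H/\tilde N$ is totally ramified, so $vH=\bar\Gamma\oplus\mathbb Z\,v(t)/n$. Choose $u\in H$ with $\mathrm{rv}(u)^n=\mathrm{rv}(t)$. The group $\mathrm{RV}(H)^\times$ has no $p$-torsion, so $\mathrm{rv}(\sigma u)=\mathrm{rv}(u)$ for all $\sigma\in G$.

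Choose a finite Galois extension $L/K$ whose absolute Galois group fixes $u$. By (2), there is $\varepsilon\in\Gamma_{>0}$ with $v(\sigma u/u-1)>\varepsilon$ for all $\sigma$. Take $\lambda$ as in (T) and put
$$u'=\sum_{\sigma\in\mathrm{Gal}(L/K)}\sigma(\lambda)\,\sigma(u).$$
Then $u'$ is fixed by $G$, and $u'/u-1=\sum_\sigma\sigma(\lambda)(\sigma u/u-1)$ has positive value. Thus $v(u')=v(t)/n$. So $H$ is an immediate algebraic extension of the defectless henselian field $\bar K(u')^h$, and therefore equals it.

Since $vK^*$ is $p$-divisible, there is $t'\in K^*$ with $v(t')=v(t)/n$. The $\bar K$-isomorphism $\bar K(u')\to\bar K(t')$ sending $u'$ to $t'$ preserves values and is equivariant. It extends uniquely to the henselizations, and uniqueness makes the extension equivariant. ∎

Let $F$ be a cover of $(A,a)$ and put $S=S(a/C)$. A generic $t$ is *adapted* to $F$ if one of the following holds:

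- $S$ has no maximum, and $t$ is generic for $S\cap\Gamma$;
- $S$ has a maximum $\mu$, and $0<v(t)-\mu<\delta$ for all positive $\delta\in vF$.

Adapted elements exist by Lemma 2.3(a). In the second case $\mu\in\Gamma$, and we use $U=\mu+\mathbb N\varepsilon$ with $\varepsilon$ small enough.

The next lemma says that all the wild ramification of $F$ survives at the point $a+t$.

**Lemma 3.3.** *Let $t$ be adapted to $F$. There is an rv-preserving $C$-embedding $\iota:F\to\Omega$ with $\iota(a)=a+t$ such that, for $H=\tilde N\iota(F)$:*

- (a) *$H/N$ is Galois, and $g\mapsto\iota^{-1}g\iota$ is an isomorphism $\mathrm{Gal}(H/\tilde N)\to Q(F)$;*
- (b) *for every twist $*$ of $F$, the $G$-action on $\tilde N$ extends to a continuous action on $H$ with $\sigma\iota(u)=\iota(\sigma*u)$.*

*Proof.* By Lemma 2.3(b), there are rv-preserving $C$-embeddings $\iota$ with $\iota(a)=a+t$. For any of them, $H/N$ is Galois because $\iota(F)/A(a+t)$ is. If $g\in\mathrm{Gal}(H/N)$ lies over $\sigma\in G$, then for all $u\in F$,
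$$\mathrm{rv}(\iota^{-1}g\iota u)=\mathrm{rv}(g\iota u)=\mathrm{rv}(gu)=\mathrm{rv}(\sigma u).\tag{3}$$
In particular $\mathrm{Gal}(H/\tilde N)$ embeds in $Q=Q(F)$. For (a) it remains to obtain surjectivity. Put $n=|Q|$.

*Case 1: $S$ has a maximum $\mu=v(a-c)$.* Put $x=a-c$. Either $\mu\notin vC$, or $x/d$ has residue transcendental over $Cv$ for some $d\in C$. By Fact 2.1(a), the extension $F/F^Q$ is defectless. The valuation extends uniquely in it, and its residue extension is purely inseparable. We claim that $\mathrm{rv}(x)$ is an $n$-th power in $\mathrm{RV}(F)$.

If $\mu\notin vC$, then $Fv=Cv$ is algebraically closed, $vF/vC$ is infinite cyclic, and $(vF:vF^Q)=n$. The claim follows.

Otherwise $vF=vC$, and $Fv$ is purely inseparable of degree $n$ over $F^Qv$. The latter is a function field in one variable over $Cv$, so $Fv=(F^Qv)^{1/n}$. The claim follows again.

So we may write $y^n=x(1+\eta)$ with $y,\eta\in F$ and $v(\eta)>0$. Write $\iota(y)=y(1+s)$, where $s\in H$ and $v(s)>0$. Then
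$$(1+s)^n=(1+t/x)\,\frac{1+\iota\eta}{1+\eta}.$$
Since $t$ is adapted, both $v(\eta)=v(\iota\eta)$ and $v(p)$ exceed $v(t/x)$. As $(1+s)^n\equiv1+s^n \pmod p$, we get $n\,v(s)=v(t)-\mu$. Hence $[H:\tilde N]\ge n$, as required.

*Case 2: $S$ has no maximum.* Then $F/C$ is immediate and $C$ is nontrivially valued. In this case, types are taken in the theory of algebraically closed valued fields. A *coheir* means an extension to $\bar K$ that is finitely satisfiable in $C$. Coheirs exist because $C$ is a model.

Let $z\in F\setminus C$, and let $z'$ realize a coheir of $\mathrm{tp}(z/C)$. Each $\mathrm{rv}(z-c)$ lies in $\mathrm{RV}(C)$, so it equals $\mathrm{rv}(z'-c)$. Thus $v(z'-z)>S(z/C)$. If $\delta\in\bar\Gamma$ and $\delta>S(z/C)$, the ball $v(X-z)\ge\delta$ misses $C$, so $v(z'-z)<\delta$. Hence $v(z'-z)$ lies outside $\bar\Gamma$, in the cut just above $S(z/C)$. This determines $\mathrm{tp}(z'/\bar K)$.

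So $\mathrm{tp}(z/C)$ has a unique coheir. For $z=a$, it is realized by $a+t$.

By Fact 2.1(b), $F\subseteq C(y)^h\subseteq\mathrm{dcl}(C,y)$ for some $y\in F$. Therefore $\mathrm{tp}(F/C)$ also has a unique coheir. Choose $\iota$ realizing it with $\iota(a)=a+t$. This $\iota$ preserves rv because $\mathrm{RV}(F)=\mathrm{RV}(C)$.

For $\pi\in Q$, the embedding $\iota\pi$ also realizes a coheir of $\mathrm{tp}(F/C)$. By uniqueness, $\iota u\mapsto\iota\pi u$ extends to a valued automorphism of $\bar K\iota(F)$ over $\bar K$. It fixes $t$, so its extension to the henselization $H$ fixes $\tilde N$. This proves (a).

For (b), let $\sigma\in G$ and lift it to $g\in\mathrm{Gal}(H/N)$. By (3), the maps $\iota^{-1}g\iota$ and $u\mapsto\sigma*u$ differ by an element of $Q$. By (a), exactly one lift makes them equal. These lifts form the required action. It is continuous because it is continuous on $\tilde N$ and on $\iota(F)$. ∎

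**Proposition 3.4.**

- (a) *Every twisted cover has a solution.*
- (b) *Suppose $K$ is $p$-bounded. Let $(F_i,*_i)$ be twisted covers of $(A_i,a)$, for $i<\omega$, with the degrees $[F_i:\bar A_i(a)]$ bounded. Suppose the $A_i$ have a common subfield $A$ such that $S(a/\bar A)$ is cofinal in every $S(a/\bar A_i)$. Then for every finite $m$, some $m$ of these twisted covers have solutions that agree at $a$.*

*Proof.* (a) Compose $\iota$ from Lemma 3.3 with $\rho$ from Lemma 3.2. Since $\rho$ preserves values and fixes $\bar K$, the map $\rho\iota$ preserves rv. It is therefore a solution with values in $\bar KK^*$. Apply Remark 3.1.

(b) By the cofinality assumption, one $t$ is adapted to all the $F_i$. Lemma 3.3 gives embeddings $\iota_i$, fields $H_i$, and continuous homomorphic sections $s_i:G\to\mathrm{Gal}(H_i/N)$. The $H_i/\tilde N$ are Galois $p$-extensions of bounded degree.

Among the Galois extensions of $N$ that contain $\tilde N$ and lie in $H_i$ for infinitely many $i$, choose $E$ of maximal degree over $\tilde N$. Discard the indices with $E\not\subseteq H_i$.

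There are only finitely many continuous sections $G\to\mathrm{Gal}(E/N)$. Indeed, after fixing one, they correspond to continuous cocycles with values in the finite $p$-group $P=\mathrm{Gal}(E/\tilde N)$. Let $G'\le G$ be an open subgroup acting trivially on $P$. A cocycle is determined by its values on coset representatives for $G'$ and by its restriction to $G'$, which is a homomorphism. By $p$-boundedness, $\mathrm{Hom}(G',\mathbb Z/p)$ is finite. So the maximal pro-$p$ quotient of $G'$ is finitely generated, and $\mathrm{Hom}(G',P)$ is finite.

Passing to an infinite subset, we may thus assume that all $s_i$ agree on $E$.

Now choose indices one at a time. Suppose the sections for the indices chosen so far have a common extension to the compositum $H'$ of their fields. The extension $H'/\tilde N$ has finitely many intermediate fields. By maximality of $E$, we have $H_i\cap H'=E$ for all but finitely many $i$. For such a new index $i$,
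$$\mathrm{Gal}(H'H_i/N)=\mathrm{Gal}(H'/N)\times_{\mathrm{Gal}(E/N)}\mathrm{Gal}(H_i/N),$$
so the sections glue.

After $m$ steps we have a finite Galois $p$-extension $H$ of $\tilde N$, with an action extending the actions on $m$ of the $H_i$. Lemma 3.2 gives $\rho:H\to\bar KK^*$. The maps $\rho\iota_i$ are solutions with values in $\bar KK^*$, and they all send $a$ to $\rho(a+t)$. Apply Remark 3.1. ∎

## 4. Types

Let $\tau$ be an RV-automorphism of $\mathrm{RV}(\bar K)$ that restricts to an automorphism of $\mathrm{RV}(K)$ with its extra structure. Let $\theta$ be a continuous automorphism of $G$ such that $\tau\sigma=\theta(\sigma)\tau$ on $\mathrm{RV}(\bar K)$.

A *$(\tau,\theta)$-map* is a field isomorphism $f:\bar A\to\bar A'$, where $A,A'$ are small subfields of $K$, such that
$$\mathrm{rv}\circ f=\tau\circ\mathrm{rv}\qquad\text{and}\qquad f\sigma=\theta(\sigma)f\quad(\sigma\in G).$$

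**Proposition 4.1.** *For every $(\tau,\theta)$-map $f$, the map $f|_{\bar A\cap K}\cup\tau|_{\mathrm{RV}(K)}$ is elementary.*

*Proof.* These maps are partial isomorphisms of $(K,\mathrm{RV})$. We show that they form a back-and-forth system. Put $C=\bar A$. We may assume $A=C\cap K$ and $A'=f(A)$. By symmetry, it suffices to extend $f$ to a given $a\in K\setminus C$.

For $c\in C$, consider the open ball
$$B_c=\{z\in\bar K:\mathrm{rv}(z-fc)=\tau\,\mathrm{rv}(a-c)\}.$$
If $v(a-c')\ge v(a-c)$, the sum $a-c=(a-c')+(c'-c)$ has no cancellation. Its leading term is then determined by those of the summands, so $B_{c'}\subseteq B_c$. In particular $B_{\sigma c}=B_c$ for $\sigma\in G$. Also $\theta(\sigma)B_c=B_{\sigma c}$.

Thus the $B_c$ form a chain of $G$-stable open balls. By Lemma 2.3(c) and saturation, they contain a common point $a'\in K$.

Sending $a$ to $a'$ extends $f$ to an equivariant isomorphism $C(a)\to f(C)(a')$ inducing $\tau$. By Fact 2.2(b), this extends to an isomorphism $g:\overline{A(a)}\to\overline{A'(a')}$ inducing $\tau$. The formula
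$$\theta(\sigma)*u=g\sigma g^{-1}(u)$$
defines compatible twists on all covers of $(A',a')$.

By Proposition 3.4(a) and Remark 3.1, there is a solution $\iota$ on the union of these covers, which is $A'(a')^{\mathrm{sep}}$. Its unique extension to $\overline{A'(a')}$ is still equivariant. It still preserves rv, since $p$-th powering is injective on RV. Then $\iota g$ is a $(\tau,\theta)$-map extending $f$. ∎

**Corollary 4.2.** *Let $A\subseteq K$ be a small perfect subfield, $a\in K\setminus\bar A$, and $\varphi(x)\in\mathrm{tp}(a/A)$. There is a cover $F$ of $(A,a)$ such that $\varphi(\iota a)$ holds for every solution $\iota$ of $F$ with its natural action.*

*Proof.* Otherwise Remark 3.1 gives a solution $\iota$ on the union of all covers with $\neg\varphi(\iota a)$. It extends to an $(\mathrm{id},\mathrm{id})$-map fixing $A$. This contradicts Proposition 4.1. ∎

**Corollary 4.3.** *If $K$ is tame or bounded, then every subset of $\mathrm{RV}^n$ definable with parameters in $K$ is definable with parameters in the structure RV.*

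*Proof.* Let $M\prec K$ be small, and let $\tau_0$ be an automorphism of the structure $\mathrm{RV}(K)$ fixing $\mathrm{RV}(M)$ pointwise. It suffices to show that $\mathrm{id}_M\cup\tau_0$ is elementary. By homogeneity, the type of a tuple in RV over $\mathrm{RV}(M)$ then determines its full type over $M$, and compactness finishes the proof.

Extend $\tau_0$ to an RV-automorphism $\tau$ of $\mathrm{RV}(\bar K)$. By Fact 2.2(b), its restriction to $\mathrm{RV}(\bar M)$ is induced by an element of $\mathrm{Gal}(\bar M/M)$, and this element lifts to $G$. After correcting $\tau$ by that lift, we may assume that $\tau$ fixes $\mathrm{RV}(\bar M)$ pointwise.

For $\sigma\in G$, Fact 2.2(b) shows that $\tau\sigma\tau^{-1}$ is induced by some $\sigma'\in G$. The element $\sigma^{-1}\sigma'$ acts trivially on $\mathrm{RV}(\bar M)$.

If $K$ is tame, $G$ acts faithfully on $\mathrm{RV}(\bar K)$. So $\sigma'$ is unique, and $\theta(\sigma)=\sigma'$ is a continuous automorphism of $G$. Since $M$ is tame too, $\sigma'$ and $\sigma$ agree on $\bar M$.

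If $K$ is bounded, then $\bar K=K\bar M$. For a finite Galois extension $L/M$, the statement that a given element of $\mathrm{Gal}(L/M)=\mathrm{Gal}(LK/K)$ preserves all leading terms is first-order over $M$. Hence $\sigma^{-1}\sigma'$ acts trivially on $\mathrm{RV}(\bar K)$, and we can take $\theta=\mathrm{id}$.

In both cases $\mathrm{id}_{\bar M}$ is a $(\tau,\theta)$-map, so Proposition 4.1 applies. ∎

## 5. Moving an inp-pattern to RV

**Proposition 5.1.** *Suppose $K$ is $p$-bounded. If there is an inp-pattern of depth $\kappa\ge1$ in one field variable, then there is one of depth $\kappa$ in one RV-variable, with parameters from $K$.*

*Proof.* We may take all parameters in the field sort. By Ramsey's theorem and compactness, we may assume that the rows $(b_{\alpha,i})_{i\in J}$ are mutually indiscernible and indexed by
$$J=J_-+\omega+J_+,$$
where $J_-$ and $J_+$ are copies of $\mathbb Z$.

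Let $A$ be the relative algebraic closure in $K$ of the field generated by all $b_{\alpha,i}$ with $i\in J_-\cup J_+$. Put $C=\bar A$. The middle parts $(b_{\alpha,i})_{i<\omega}$ are mutually indiscernible over $A$. Let $a$ satisfy every $\varphi_\alpha(x,b_{\alpha,0})$. Then $a\notin C$, since otherwise $a$ would satisfy the whole middle part of a row.

For $c\in C$ and $x,x'\in K$, write $x\sim_c x'$ if $\mathrm{rv}(x-c)=\mathrm{rv}(x'-c)$. Equivalently, $x=x'$ or $v(x-x')>v(x-c)$. If $f_c\in A[X]$ is the minimal polynomial of $c$ over $K$, henselianity gives $v(x-c)=v(f_c(x))/\deg f_c$. So $\sim_c$ is $A$-definable, as are comparisons between such distances.

**Claim.** *Fix a row, written $\varphi(x,b_i)$. There are $c\in C$ and $\psi(x,y)\in\mathrm{tp}(a,b_0/A)$ such that the sets*
$$Y_i=\{x:\exists x'\,(\psi(x',b_i)\wedge x'\sim_c x)\},\qquad i<\omega,$$
*have empty intersection.*

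*Proof of the Claim.* Suppose not.

*Step 1: a common ball.* There are $a'\in K$ and $a_i\in K$ such that
$$a_ib_i\equiv_A ab_0\qquad\text{and}\qquad a_i\sim_c a'\quad(i<\omega,\ c\in C).$$
To check finite satisfiability, take $\psi\in\mathrm{tp}(a,b_0/A)$ and $c_1,\dots,c_r\in C$. Let $c$ be a $c_l$ closest to $a$, and add the conditions $v(x-c)\ge v(x-c_l)$ to $\psi$. Under these conditions $\sim_c$ implies every $\sim_{c_l}$, so the failure of the Claim gives what is needed.

Put $S=S(a'/C)$, which equals $S(a_i/C)$ for all $i$. Put
$$B=\{z\in\bar K:v(z-a')>S\}.$$
Then $B$ contains every $a_i$ and misses $C$. Let $A_i$ be the perfect hull of $A(b_i)$, and let $C_i=\bar A_i$.

*Step 2: $B$ misses every $C_i$.* An automorphism of $K$ over $A$ taking $a_ib_i$ to $a_jb_j$, once extended to $\bar K$, preserves $B$. Suppose $B$ meets some $C_i$. Then there are an integer polynomial $f$ and a finite tuple $d$ of parameters indexed in $J_-\cup J_+$ such that, for every $i<\omega$, the polynomial $f(X,b_i,d)$ is nonzero and has a root in $B$.

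Choose a convex set $J'\subseteq J$ that contains $\omega$, meets both $J_-$ and $J_+$, and avoids the indices occurring in $d$. Then $(b_j)_{j\in J'}$ is indiscernible over $d$. By Ramsey's theorem and compactness, we can enumerate the roots of the polynomials $f(X,b_j,d)$ so that the resulting tuples form an indiscernible sequence in the valued field $\bar K$.

By pigeonhole, some coordinate $(e_j)_{j\in J'}$ of this sequence has $e_i,e_j\in B$ for two indices $i<j$ in $\omega$. Take $h\in J'\cap J_-$ and $l\in J'\cap J_+$. Since $e_h,e_l\in C$,
$$v(e_h-e_i)<v(e_i-e_j)\qquad\text{and}\qquad v(e_i-e_j)>v(e_j-e_l).$$
But $(e_h,e_i,e_j)$ and $(e_i,e_j,e_l)$ have the same type, a contradiction.

It follows that $a',a_i\notin C_i$, and that $S$ is cofinal in $S(a'/C_i)=S(a_i/C_i)$.

*Step 3: amalgamation.* Apply Corollary 4.2 to $A_0$, $a_0$ and $\varphi(x,b_0)$, and transport the resulting cover by automorphisms. This gives covers $F_i'$ of $(A_i,a_i)$, all of the same degree over $C_i(a_i)$, such that every solution of $F_i'$ with its natural action sends $a_i$ to a realization of $\varphi(x,b_i)$.

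By Step 2 and Lemma 2.3(b), there is an rv-preserving $C_i$-isomorphism $g_i$ from $F_i'$ onto a cover $F_i$ of $(A_i,a')$, with $g_i(a_i)=a'$. Twist $F_i$ by $\sigma*_iu=g_i\sigma g_i^{-1}(u)$.

For any $m$, Proposition 3.4(b) gives $m$ indices $i$ and solutions $\iota_i$ of $(F_i,*_i)$ with a common value $a''$ at $a'$. Each $\iota_ig_i$ is a solution of $F_i'$ with its natural action. So $a''$ satisfies $m$ formulas of the row. For large $m$ this is impossible, and the Claim is proved.

*Finding one centre.* For each row $\alpha$, take $c_\alpha$ and $Y_{\alpha,i}$ as in the Claim. Then $Y_{\alpha,0}$ contains the $\sim_{c_\alpha}$-class of $a$.

Suppose that $v(a-c)>v(a-c_\alpha)$ for some $c\in C$. Then this class equals
$$\{x\in K:v(x-c)>v(x-c_\alpha)\},$$
which is $A$-definable. By indiscernibility it lies in every $Y_{\alpha,i}$, contradicting the Claim.

So each $c_\alpha$ is a closest point of $C$ to $a$. Put $c=c_0$. The $\sim_c$-class of $a$ equals its $\sim_{c_\alpha}$-class for every $\alpha$. Let $Z_{\alpha,i}$ be the union of the $\sim_c$-classes contained in $Y_{\alpha,i}$. These sets are defined uniformly over $Ab_{\alpha,i}$. Each row has empty intersection, and $a\in Z_{\alpha,0}$ for all $\alpha$. By mutual indiscernibility, they form an inp-pattern of depth $\kappa$.

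*Passing to RV.* There is a definable map $\pi:K\to\mathrm{RV}$ each of whose fibres lies in one $\sim_c$-class:

- If $K$ has a closest point $e$ to $c$, put $\pi(x)=\mathrm{rv}(x-e)$. This works because $v(x-e)\ge v(x-c)$ for all $x\in K$.
- Otherwise put $\pi(x)=\mathrm{rv}(x-e)$ for any $e\in K$ with $v(e-c)>v(x-c)$. This equals $\mathrm{rv}(x-c)$, so it does not depend on $e$.

Each $Z_{\alpha,i}$ is a union of fibres of $\pi$. Hence the sets $\pi(Z_{\alpha,i})$ form an inp-pattern of depth $\kappa$ in RV. ∎

## 6. Proofs of the theorems

### Proof of Theorem B

We may assume that $K$ is a monster model.

**(1)** Proposition 5.1 gives $\mathrm{bdn}(K)\le\mathrm{bdn}_K(\mathrm{RV})$. For the converse, pull patterns back along rv.

**(3)** Take a pattern in an RV-variable with indiscernible rows. By Corollary 4.3, the first set in each row is defined by an instance of a formula of the structure RV. All parameters in that row have the same type, so the other sets are defined by instances of the same formula. This gives a pattern of the same depth in the structure RV. The reverse inequality is clear.

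**(2)** An infinite field of characteristic $p$ definable in an NTP₂ theory has finitely many Artin–Schreier extensions [CKS, Theorem 3.1]. This settles characteristic $p$, so assume $\operatorname{char}K=0$.

A finite extension $L$ of $K$ is again trace-tame. To check (T) for $L'/L$, take a finite Galois extension $E/K$ containing $L'$, and take $\lambda\in E$ as in (T). Then $\mu=\mathrm{Tr}_{E/L}\lambda$ has $v(\mu)\le0$, so $\mathrm{Tr}_{E/L'}(\lambda)/\mu$ works.

We may therefore replace $K$ by a finite extension. By Kummer theory, we may assume that $K$ contains the $p$-th roots of unity and that $K^\times/K^{\times p}$ is infinite.

Choose $c\in K$ of value $\varepsilon>0$ with $\mathbb N\varepsilon<v(p)$, and let $t$ be generic for $\mathbb N\varepsilon$. The elements $1+c^jt$, for $j<\omega$, are independent modulo $p$-th powers in $\tilde N$. Indeed, a nontrivial product of them with exponents in $\{0,\dots,p-1\}$ has the form $1+u$, where $v(u)=j\varepsilon+v(t)<v(p)$ for some $j$. If $1+u=(1+s)^p$, then $v(s)>0$ and $u\equiv s^p\pmod p$. This gives $v(u)=p\,v(s)$, which is impossible in $\bar\Gamma\oplus\mathbb Z\,v(t)$.

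Given $e_0,\dots,e_{m-1}\in K^\times$, choose $r_j\in\Omega$ with $r_j^p=(1+c^jt)/e_j$. Then $H=\tilde N(r_0,\dots,r_{m-1})$ has degree $p^m$ over $\tilde N$. So $N(r_0,\dots,r_{m-1})$ is linearly disjoint from $\tilde N$ over $N$, and the $G$-action extends to $H$ fixing every $r_j$.

The embedding of Lemma 3.2 sends $t$ and the $r_j$ into $K^*$. Thus the conditions
$$1+c^jx\in e_jK^{\times p}\qquad(j<m)$$
are consistent. Letting $j$ index the rows, and infinitely many classes of $K^\times/K^{\times p}$ index the columns, we obtain TP₂. ∎

### Proof of Theorem A

**(1)** If the field $k$ has TP₂, both burdens are $\infty$. Suppose it is NTP₂, and let $L$ be a finite extension of an elementary extension of $K$. Since $L$ is tame, its Galois extensions of degree $p$ are unramified. They correspond to Artin–Schreier extensions of $Lv$. There are finitely many of these, either because $Lv$ is finite or by [CKS, Theorem 3.1]. So $K$ is $p$-bounded, and parts (1) and (3) of Theorem B apply.

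**(2)** An angular component map factors through rv. So the Denef–Pas structure amounts to extra structure on RV, under which $\mathrm{RV}^\times$ is the product of the structures $k^\times$ and $\Gamma$.

We finish as in [Sin]. Definable subsets of this product are finite unions of rectangles. By [Che, Lemma 7.1], every row of a mutually indiscernible pattern can be taken to consist of rectangles. In each row, one of the two sides is then inconsistent. So the pattern splits into a pattern in $k$ and a pattern in $\Gamma$. Conversely, a pattern in $k^\times$ and a pattern in $\Gamma$ can be stacked. Hence $\mathrm{bdn}(\mathrm{RV})=\mathrm{bdn}(k)+\mathrm{bdn}(\Gamma)$, and part (1) applies.

**(3)** The value of the burden follows from part (1) and formula (1). Pure ordered abelian groups are NIP [GS], hence NTP₂. So this burden is $\infty$ exactly when $\mathrm{bdn}(k)=\infty$.

Finally, $\mathbb F_q((T^{\mathbb Q}))$ is tame. By part (2) it has burden $0+1=1$, even with its angular component map. ∎

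### Proof of Theorem C

Let $\sigma\ne1$ belong to the absolute ramification group of $\mathbb F_p((T))$. Let $K$ be the fixed field of $\sigma$ in $\overline{\mathbb F_p((T))}$.

The field $K$ is perfect and henselian of rank one, so it is trace-tame. Its absolute Galois group is a nontrivial procyclic pro-$p$ group. Thus $K$ is bounded and has an Artin–Schreier extension of degree $p$.

The residue field of $K$ is perfect, and the Galois group acts trivially on its algebraic closure. So the residue field is $\bar{\mathbb F}_p$. The value group is $p$-divisible, and all finite extensions of $K$ have $p$-power degree. So the value group is $\mathbb Q$. Hence every algebraic extension of $K$ is immediate.

By Theorem B, $\mathrm{bdn}(K)=\mathrm{bdn}(\mathrm{RV})$. By formula (1) with $k=\bar{\mathbb F}_p$ and $\Gamma=\mathbb Q$, this burden is $1$. ∎
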